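\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,cite}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\renewcommand{\d}{\textrm{d}}
\newcommand{\e}{\textrm{e}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf A note on smeared sources, extended\\[3mm] supersymmetry and scale separation}

\vspace{1.2cm}
{\bf Abstract}
\end{center}

{\small It was observed in arXiv:1311.6470 that the $\AdS_7$ vacua of massive IIA supergravity lose their supersymmetry when the D6-branes are smeared, and this was attributed to the lack of scale separation. We show that both features extend far beyond that example. In type II supergravity with smeared RR sources, on any compact internal space, a supersymmetric $\AdS_D$ vacuum with $D\geq 3$ has either $D=4$ and $\N=1$, or $D=3$ and supercharges of a single chirality. We then turn to localized sources. For $\AdS_4$ with $\N\geq2$, non-chiral $\AdS_3$, $\AdS_5$ with at least sixteen supercharges and $\AdS_6$, we bound the mass of the lightest KK graviton in terms of the AdS radius $L$. The bound is $m^2L^2\leq D$ for a smooth internal space. With D-branes and O-planes it is $m^2L^2<10^5D$, for arbitrary warping, provided the regions around the sources where supergravity fails are small in AdS units. In particular, there are no parametrically scale-separated $\N=(1,1)$ $\AdS_3$ or $\N=2$ $\AdS_4$ vacua in this regime.}

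\newpage
\tableofcontents
\newpage

\section{Introduction}

Flux vacua with spacetime-filling D-branes or O-planes are usually constructed with the sources smeared: the source currents are taken to be smooth, and the warp factor and dilaton constant \cite{Blaback:2010sj}. This step reduces the problem to lower-dimensional supergravity. It also underlies the standard candidates for vacua in which the KK scale lies parametrically above the AdS scale \cite{DGKT,ABV,FTV}. One would therefore like to know what is lost by smearing.

Danielsson, Dibitetto, Fazzi and Van Riet \cite{DDFV} showed that supersymmetry can be lost. The $\AdS_7$ vacua with localized D6-branes are supersymmetric \cite{AFRT}, but none with constant warp factor, constant dilaton and $F_2=0$ is. These authors also found that the smeared potential does not fit into a seven-dimensional gauged supergravity. They traced both facts to the absence of scale separation, and conjectured that scale-separated vacua are immune. The localized solutions later turned out to admit a consistent truncation to minimal gauged supergravity \cite{PRT}, which does not affect the statement about smearing.

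The relation between smearing, supersymmetry and scale separation has recently come up again. Scale-separated $\AdS_3$ vacua with $\N=(1,1)$ supersymmetry and smeared O6/D6 sources were proposed in \cite{CFZ1}. The follow-up \cite{CFZ2} argued that the D6-branes break half of this supersymmetry in the toroidal limit, and excluded $\N=(1,1)$ in a second model. It left open the case of localized sources on a resolved space.

Weak gravity arguments suggest that extended supersymmetry forbids scale separation in $\AdS_4$ and $\AdS_5$ \cite{CD,CM}, but they do not cover $\AdS_3$. The general ten-dimensional results \cite{GSVW,DT,Collins} leave out O-planes, which are the ingredient expected to make scale separation possible. The closest work to ours is that of Hai and Kamal \cite{HK}. They bound the lightest KK graviton in smooth source-free supersymmetric $\AdS_5$ vacua, and in several classes of $\AdS_5$ vacua with branes.

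Two questions suggest themselves: `Which amounts of AdS supersymmetry survive smearing?' and `When smearing fails, can localized O-planes still produce scale separation?'. Our answers, for type II supergravity without NS sources, are the following.
\begin{enumerate}
\item A smeared $\AdS_D$ vacuum, $3\leq D\leq7$, with a nonzero source current can be supersymmetric only if $D=4$ and $\N=1$, or if $D=3$ and all supercharges have the same chirality. Both possibilities occur \cite{ABV,FTV}.
\item Consider the vacua
\be\label{list}
\begin{array}{ll}
\AdS_3 \text{ with } \N=(p,q),\ p,q\geq1\ ,\qquad & \AdS_4 \text{ with } \N\geq2\ ,\\[1mm]
\AdS_5 \text{ with at least 16 supercharges}\ ,\qquad & \text{supersymmetric } \AdS_6\ .
\end{array}
\ee
If the internal space is smooth and compact, there is a KK graviton with $m^2L^2=D$. With localized D-branes and O-planes, under the assumptions listed in section \ref{sec:bound}, a KK graviton with $m^2L^2<10^5D$ survives the orientifold projection.
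\end{enumerate}

Several ingredients have appeared before. For the vacua \eqref{list} we use a spinor bilinear $y$ that is known as a local coordinate from the classifications \cite{PST,PPST,MT}. That literature also found that extended supersymmetry can imply the RR Bianchi identities; for $\AdS_4$ in IIB see \cite[eq.~(4.25)]{PST}. For this local part of the first result we only supply a uniform derivation. The use of a bilinear as a graviton profile, and the evaluation of the supersymmetry conditions at an extremum of a bilinear, appear for $\AdS_5$ in \cite{HK}. The mode with $m^2L^2=6$ in IIB $\AdS_6$ vacua was found in \cite{GUV}. To our knowledge, the global obstruction to smearing in section \ref{sec:smeared}, the universal graviton in $\AdS_3$ and $\AdS_4$, and the bound with O-planes are new.

Section \ref{sec:vacua} sets up the problem and constructs $y$. Section \ref{sec:smeared} proves the first result and section \ref{sec:KK} the second. In section \ref{sec:disc} we discuss consequences and limitations. Appendix \ref{app:variance} contains an integral estimate, and appendix \ref{app:example} an example with an O8-plane.

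\section{$\AdS_D$ vacua in type II supergravity}\label{sec:vacua}

\subsection{Ansatz and supersymmetry conditions}

We write the string frame metric as
\be\label{metric}
\d s_{10}^2=\e^{2A}\left(\d\rho^2+\e^{2\rho}\,\eta_{\mu\nu}\d x^\mu\d x^\nu+\d s^2_M\right)\ ,\qquad W\equiv A+\rho\ ,
\ee
with $\mu=0,\dots,D-2$, so that $L=1$. The warp factor $A$ and the dilaton $\phi$ are functions on the connected space $M$. Gradients and norms refer to $\d s_M^2$ unless they carry a subscript 10.

The NSNS flux $H$ is a closed three-form on $M$.\footnote{For $D=3$ an external component of $H$ is compatible with the symmetries. It is removed by every orientifold projection and we do not consider it.} The total RR flux is $F_{10}=F+\star_{10}\lambda F$. Here $F$ is a polyform on $M$ and $\lambda$ multiplies a $p$-form by $(-)^{\lfloor p/2\rfloor}$. The sources enter through the current
\be
\J=\d_HF\ ,\qquad \d_H=\d-H\wedge\ ,
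\ee
and do not modify the Killing spinor equations. We call a vacuum \emph{smeared} if $M$ is compact without boundary, all fields are smooth, and $A$ and $\phi$ are constant. Nothing is assumed about $F$ or $\J$.

Orientifolds are described on the covering space, where the Killing spinors are taken to be globally defined. Orbifold points count as smooth, since all our arguments can be carried out in a local covering chart.

We will need the wave operator $\Box=\e^{2\phi}\nabla_M\,\e^{-2\phi}\nabla^M$. For a function $f$ on $M$ and a constant $w$,
\be\label{box}
\Box\left(\e^{w\rho}f\right)=\e^{w\rho-2A}\left[\Delta f+w(w+D-1)f\right]\ ,\qquad
\Delta f\equiv\e^{2\phi-8A}\,\nabla\!\cdot\!\left(\e^{8A-2\phi}\nabla f\right)\ .
\ee

\subsubsection*{Spinor bilinears}

A Killing spinor is a pair $\epsilon=(\epsilon_1,\epsilon_2)$ of Majorana--Weyl spinors. Define
\be
K_i^M=\tfrac1{32}\,\bar\epsilon_i\Gamma^M\epsilon_i\ ,\qquad K=\tfrac12(K_1+K_2)\ ,\qquad \tilde K=\tfrac12(K_1-K_2)\ ,\qquad\Phi=\epsilon_1\otimes\bar\epsilon_2\ .
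\ee
The Killing spinor equations alone, without any Bianchi identity, imply that $K$ is a Killing vector and that \cite{T10}
\be\label{tend}
\d\tilde K=\iota_KH\ ,\qquad \d_H\left(\e^{-\phi}\Phi\right)=-\left(\tilde K\wedge+\,\iota_K\right)F_{10}\ .
\ee
The gamma trace of the gravitino equation and the dilatino equation combine into $(\Gamma^M\nabla_M-\Gamma^M\partial_M\phi\mp\frac1{24}H_{MNP}\Gamma^{MNP})\epsilon_i=0$. Since $\bar\epsilon_i\Gamma^{MNP}\epsilon_i=0$ for a commuting Majorana--Weyl spinor, this gives
\be\label{div}
\nabla_M\left(\e^{-2\phi}K_i^M\right)=0\ .
\ee
All these equations are quadratic in $\epsilon$. They therefore also hold for the symmetrized bilinears of two different Killing spinors.

\subsubsection*{Poincar\'e supercharges}

As usual, the Killing spinors are sums of products of Killing spinors of $\AdS_D$ and spinors on $M$. Half of them, the Poincar\'e spinors, are independent of $x^\mu$ and proportional to $\e^{\rho/2}$ in the natural orthonormal frame of \eqref{metric}. We split them into eigenspinors $\epsilon_\pm$ of $\Gamma_{01}$, spanning real vector spaces of dimensions $n_\pm$. For $D=3$ one has $(n_+,n_-)=(p,q)$. For $D\geq4$ both numbers equal a quarter of the total number of supercharges.

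For $\epsilon=\epsilon_\pm$ the vectors $K_i$ point along a null direction of the $(x^0,x^1)$ plane:
\be
K\propto\e^{-W}\left(|\epsilon_{1\pm}|^2+|\epsilon_{2\pm}|^2\right)\partial_\pm\ ,\qquad
\tilde K\propto\e^{W}\left(|\epsilon_{1\pm}|^2-|\epsilon_{2\pm}|^2\right)\d x^\mp\ .
\ee
The first coefficient is constant because $K$ is Killing. The second is constant because $\d\tilde K=\iota_KH=0$. It also scales as $\e^{2\rho}$, so it vanishes. We can thus normalize
\be\label{norms}
|\epsilon_{1\pm}|^2=|\epsilon_{2\pm}|^2=\e^W\ .
\ee

\subsection{A function that locates the sources}\label{sec:y}

Now take the bilinears of $\epsilon_+$ with $\epsilon_-$. The vectors $K_i$ have no legs along $x^0$ and $x^1$, and their frame components are $\e^\rho$ times functions on $M$. Hence
\be
K=k^a\partial_a+\e^\rho\left(\kappa\,\partial_\rho+v^m\partial_m\right)\ ,\qquad a=2,\dots,D-2\ ,
\ee
where $k^a$, $\kappa$ and $v$ depend only on $M$. The $(a,m)$, $(\rho,m)$ and $(0,0)$ components of the Killing equation give
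\be\label{kappa}
k^a=\text{const}\ ,\qquad v=-\nabla\kappa\ ,\qquad\kappa=\nabla\kappa\cdot\nabla A\ .
\ee
If $M$ is smooth and compact, $\kappa$ vanishes at its maximum and at its minimum, and so everywhere. In general a nonzero $\kappa$ gives an isometry that mixes $\AdS_D$ with $M$, as happens for a slicing of $\AdS_{D+1}$ (see \cite{MT}). When there are singular sources we take $\kappa=0$ as part of the definition of an $\AdS_D$ vacuum.

Thus $K$ is a translation along the $D-3$ directions $x^a$. For fixed $\epsilon_+\neq0$, the linear map $\epsilon_-\mapsto K$ has a kernel as soon as $n_->D-3$. This holds for all the vacua \eqref{list}. In those vacua we can therefore choose nonzero $\epsilon_\pm$ with
\be
K=0\ ,\qquad\tilde K=K_1\ .
\ee
By \eqref{tend}, $\tilde K$ is closed. Its general form is $\e^\rho(y\,\d\rho+\gamma)+\e^{2\rho}b_a\d x^a$, with $y$, $b_a$ functions and $\gamma$ a one-form on $M$. Closure sets $b_a=0$ and $\gamma=\d y$, so that
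\be
\tilde K=\d\left(\e^\rho y\right)\ .
\ee
The function $y$ has three properties.

First, $\epsilon_{1+}$ and $\epsilon_{1-}$ are real $\mathrm{Spin}(8)$ spinors of opposite chirality. The eight spinors $\gamma^I\epsilon_{1+}$ are an orthogonal basis of the space containing $\epsilon_{1-}$, so $|K_1|_{10}\propto|\epsilon_{1+}||\epsilon_{1-}|=\e^W$. After a constant rescaling of $y$, this reads
\be\label{eikonal}
y^2+|\nabla y|^2=\e^{4A}\ .
\ee

Second, \eqref{div} says that $\Box(\e^\rho y)=0$. By \eqref{box},
\be\label{eigen}
\Delta y=-D\,y\ .
\ee

Third, acting with $\d_H$ on the second equation in \eqref{tend} gives $\tilde K\wedge\d_HF_{10}=0$. The component with a leg along $\rho$ and none along $x^\mu$ is
\be\label{yJ}
y\,\J=0\ .
\ee
By \eqref{eikonal}, $\nabla y\neq0$ at every regular point where $y=0$. The sources are therefore confined to a hypersurface, whatever the warp factor and the dilaton.

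\section{Supersymmetry in the smeared limit}\label{sec:smeared}

A smooth current supported on a hypersurface is zero, so \eqref{yJ} excludes smeared sources in all the vacua \eqref{list}. This argument does not reach minimally supersymmetric $\AdS_5$ and $\AdS_7$, where $n_-=D-3$. We now prove that for $D=5,6,7$ the only supersymmetric smeared vacua are the source-free Sasaki--Einstein solutions of IIB.

\subsection{Pure spinor equations}

Set $A=0$ and view the vacuum as a warped product over four-dimensional Minkowski space,
\be
\d s_{10}^2=\e^{2\rho}\d s^2_{\mathrm{Mink}_4}+\d s_6^2\ ,\qquad \d s_6^2=\d\rho^2+\sum_{r=1}^{D-5}(E^r)^2+\d s_M^2\ ,\qquad E^r=\e^\rho\d x^{3+r}\ .
\ee
The Poincar\'e spinors contain a four-dimensional $\N=1$ multiplet. Its two internal spinors have equal norms by \eqref{norms}. The associated normalized pure spinors obey \cite{GMPT}
\begin{subequations}
\begin{align}
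\d_H\left(\e^{3\rho}\,\Phi_1\right)&=0\ ,\label{ps1}\\
\d_H\left(\e^{2\rho}\,\mathrm{Re}\,\Phi_2\right)&=0\ ,\label{ps2}\\
\d_H\left(\e^{4\rho}\,\mathrm{Im}\,\Phi_2\right)&\propto\e^{4\rho}\star_6\lambda F\ ,\label{ps3}
\end{align}
\end{subequations}
where $(\Phi_1,\Phi_2)=(\Phi_+,\Phi_-)$ in IIA and $(\Phi_-,\Phi_+)$ in IIB. This is a standard way to treat $\AdS_5$ \cite{GGPSW,AFPT}. The frame components of $\Phi_\pm$ depend only on $M$.

At each point one can write (see e.g.\ \cite{HT})
\be
\Phi_+=\e^{-i\,z_R\wedge z_I}\wedge\left(\alpha\,\e^{-ij}+\beta\,\omega\right)\ ,\qquad\Phi_-=\beta\,z+(\text{degree}\geq3)\ ,
\ee
with $\beta\geq0$ and $|\alpha|^2+\beta^2=1$. The real and imaginary parts of $z=z_R+iz_I$ are orthonormal one-forms. The two-forms $j$, $\mathrm{Re}\,\omega$, $\mathrm{Im}\,\omega$ define an $\mathrm{SU}(2)$ structure on the four-dimensional space $V$ orthogonal to them. In other words, they are three anticommuting orthogonal complex structures on $V$.

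\subsubsection*{Type IIA}

The lowest component of \eqref{ps1} is $\d(\e^{3\rho}\alpha)=0$, so $\alpha=0$ and $\beta=1$. Its next component and the lowest component of \eqref{ps2} are
\be\label{IIA}
\d\left(\e^{3\rho}\omega\right)=0\ ,\qquad\d\left(\e^{2\rho}z_R\right)=0\ .
\ee
As in section \ref{sec:y}, the second equation gives $z_R=2f\,\d\rho+\d f$ for a function $f$ on $M$. We set $e=z_R$ and $e'=z_I$.

\subsubsection*{Type IIB}

The lowest component of \eqref{ps2} gives $\alpha=is$ with $s$ real. That of \eqref{ps3} is $\d(\e^{4\rho}s)\propto\e^{4\rho}\star_6F_5$. For $D=5$ the right-hand side is proportional to $\d\rho$, so $s$ is constant. For $D>5$ there is no $F_5$ and $s=0$. In all cases $\beta$ is constant.

Suppose $\beta=0$, so that $D=5$. Then $\Phi_+=\pm i\,\e^{-iJ_6}$ and $\Phi_-=\Omega_6$ define an $\mathrm{SU}(3)$ structure, with $\e^{2\rho}J_6$ and $\e^{3\rho}\Omega_6$ closed. The cone over $M$ is Calabi--Yau, so $M$ is Sasaki--Einstein. The three-form part of \eqref{ps3} makes $H$ proportional to $\star_6F_3$. The former has no leg along $\rho$, while every term of the latter has one, so both vanish. The five-form part then gives $F_1=0$. This is the Freund--Rubin solution, which has $\J=0$.

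From now on let $\beta\neq0$. The lowest remaining components of \eqref{ps1} and \eqref{ps2} are
\be\label{IIB}
\d\left(\e^{3\rho}z\right)=0\ ,\qquad\d\left[\e^{2\rho}\left(s\,z_R\wedge z_I+J\right)\right]=0\ ,\qquad J\equiv s\,j+\beta\,\mathrm{Re}\,\omega\ .
\ee
Since $s^2+\beta^2=1$, $J$ is again an orthogonal complex structure on $V$. The first equation gives $z=3S\,\d\rho+\d S$, for a complex function $S$ on $M$ that is not identically zero. Where $S\neq0$ we write $S=f\e^{i\vartheta}$ and $\e^{-i\vartheta}z=e+ie'$. Then
\be
e=3f\,\d\rho+\d f\ ,\qquad e'=f\,\d\vartheta
\ee
are orthonormal, and $z_R\wedge z_I=e\wedge e'$.

\subsection{A global obstruction}

In both theories $e=kf\,\d\rho+\d f$ has unit norm:
\be\label{eik2}
k^2f^2+|\nabla f|^2=1\ ,\qquad k=2\ \text{(IIA)}\ ,\qquad k=3\ \text{(IIB)}\ .
\ee
Since $M$ is compact, $|f|$ has a positive maximum at some point $p$. Changing the sign of $f$ and $e$ if necessary, we have $kf=1$ and $e=\d\rho$ at $p$. Differentiating \eqref{eik2} twice at $p$ gives $(\nabla\nabla f)^2+k\,\nabla\nabla f=0$. Therefore
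\be
\nabla\nabla f\big|_p=-k\,\Pi\ ,
\ee
with $\Pi$ an orthogonal projector on $T_pM$, which we extend by zero to the other directions. Let $\Pi_0$ be the projector on the directions $E^r$, and $\mathrm{pr}$ the projector on $V_p$. We define a symmetric operator on $V_p$ by
\be
T=\mathrm{pr}\circ(k\,\Pi-\Pi_0)\big|_{V_p}\ .
\ee
Note that the eigenvalues of $k\Pi-\Pi_0$ lie in $\{k,0,-1\}$. Operators act on two-forms as $(T\cdot\sigma)(Y,Z)=\sigma(TY,Z)+\sigma(Y,TZ)$.

Let $\sigma$ be a two-form with legs only along $V$, whose frame components depend only on $M$. We claim that for any constant $w$
\be\label{weight}
\e^{-w\rho}\,\iota_{\partial_\rho}\d\left(\e^{w\rho}\sigma\right)\Big|_{V_p}=w\,\sigma-T\cdot\sigma\ .
\ee
The Lie derivative of $\sigma$ along $\partial_\rho$ is $\Pi_0\cdot\sigma$, and $\d\rho$ vanishes on $V_p$. By Cartan's formula the left-hand side is then the restriction of $w\sigma+\Pi_0\cdot\sigma-\d(\iota_X\sigma)$, where
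\be
X=(1-k^2f^2)\,\partial_\rho-kf\,\nabla f-e'(\partial_\rho)\,e'^{\,\sharp}
\ee
is the projection of $\partial_\rho$ on $V$. This vector vanishes at $p$, so $\d(\iota_X\sigma)=(\nabla X)\cdot\sigma$ there. Moreover $\nabla X|_p=k\Pi$, up to a term with values along $e'^{\,\sharp}$ on which $\sigma$ vanishes. This proves \eqref{weight}.

\subsubsection*{Type IIA}

Equations \eqref{IIA} and \eqref{weight} give $T\cdot\omega=3\omega$. So the symmetric matrix $T-\frac32$ anticommutes with the complex structures $\mathrm{Re}\,\omega$ and $\mathrm{Im}\,\omega$, and commutes with their product. The spectrum of $T$ is therefore of the form $(t,t,3-t,3-t)$.

An eigenspace of $T$ of dimension at least two contains a nonzero vector whose image under $2\Pi-\Pi_0$ has no component along $e'$. That image has no component along $e=\d\rho$ either, so the vector is an eigenvector of $2\Pi-\Pi_0$. Hence both $t$ and $3-t$ lie in $\{2,0,-1\}$. No two of these numbers add up to 3, and we have a contradiction.

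\subsubsection*{Type IIB}

The term $s\,e\wedge e'$ in \eqref{IIB} drops out of the left-hand side of \eqref{weight}. Indeed, $\d(\e^{2\rho}e\wedge e')$ contains a factor $\d\vartheta$, which vanishes on $\partial_\rho$ and on $V_p$. Thus $T\cdot J=2J$. The matrix $T-1$ anticommutes with $J$, so the eigenvalues of $T$ come in pairs that add up to 2.

Differentiating $\nabla f\cdot\nabla\vartheta=0$ at $p$ gives $\Pi\, e'^{\,\sharp}=0$. Also $\Pi_0\,e'^{\,\sharp}=0$, so $V_p$ is invariant under $3\Pi-\Pi_0$. All eigenvalues of $T$ therefore lie in $\{3,0,-1\}$, and the only possible spectrum is $(3,3,-1,-1)$. This requires $\Pi_0$ to have rank two, which excludes $D=5$ and $D=6$.

For $D=7$ we have $s=0$, and $F_3$ is proportional to the volume form of $M$. The three-form part of \eqref{ps3} then makes $\d(\e^{4\rho}\,\mathrm{Im}\,\omega)$ proportional to $\d\rho\wedge E^1\wedge E^2$. By \eqref{weight}, $4\,\mathrm{Im}\,\omega-T\cdot\mathrm{Im}\,\omega$ is a multiple of $E^1\wedge E^2$. The map $\sigma\mapsto4\sigma-T\cdot\sigma$ has eigenvalues $6$, $2$ and $-2$, so it is invertible, and $E^1\wedge E^2$ is one of its eigenvectors. It follows that $\mathrm{Im}\,\omega\propto E^1\wedge E^2$ at $p$. This is impossible, since $\mathrm{Im}\,\omega$ has rank four.

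\subsection*{Summarizing}

A supersymmetric smeared vacuum has $\J=0$ if $D\geq5$, if $D=4$ and $\N\geq2$, or if $D=3$ and both chiralities are present. This is our first result.

It constrains every gauged supergravity obtained by a reduction with smeared sources and a nonzero net current. If the Killing spinors of such a theory lift to ten dimensions, it has none of these AdS vacua, whatever the internal manifold and the embedding tensor.

\section{Localized sources and the KK scale}\label{sec:KK}

We now return to the vacua \eqref{list} and allow arbitrary $A$ and $\phi$.

\subsection{A universal massive graviton}

The squared masses of the KK gravitons are the eigenvalues of $-\Delta$ \cite{Csaki,BE}. Let $\av{\ \cdot\ }$ be the average with respect to the measure $\e^{8A-2\phi}\,\mathrm{vol}_M$, normalized to one. The massless graviton is the constant function. Any admissible nonconstant function $\psi$ bounds the lowest nonzero mass through
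\be\label{rayleigh}
m_1^2\leq\frac{\av{|\nabla\psi|^2}}{\av{\psi^2}-\av{\psi}^2}\ .
\ee
If $M$ is smooth and compact, \eqref{eikonal} and \eqref{eigen} show that $y$ is a nonzero eigenfunction with
\be
m^2L^2=D\ .
\ee
It is dual to a spin-two operator of dimension $D$. On $\AdS_5\times S^5$, for instance, $y$ is one of the embedding coordinates of the sphere.

An orientifold projection exchanges $\epsilon_1$ and $\epsilon_2$. Hence $\tilde K$ and $y$ are odd, and this mode is projected out. For constant $A$ one can use $y^2-\e^{4A}/(D+1)$ instead, which is even and has $m^2=2(D+1)$.

For general warping the natural even trial function is $|y|$, but its variance could be small. This would happen if $|y|$ were almost constant over most of $M$ and dropped to zero in a thin, strongly warped region around the O-planes. To exclude this we need to control the warp factor.

\subsection{An inequality for the warp factor}

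Away from the sources, the string frame Einstein equation along $x^0$ and $x^1$ reads
\be\label{einstein}
\Box W=\tfrac14\,\e^{2\phi}\,|F|^2_{10}\ .
\ee
Let $\mathbf F$ be the image of $F$ under the Clifford map. The gravitino equation along the same directions is $\nabla_\mu\epsilon_1+\frac1{16}\e^\phi\,\mathbf F_{10}\Gamma_\mu\epsilon_2=0$. In it $\mathbf F_{10}$ acts as $2\mathbf F$, by self-duality. For a Poincar\'e spinor $\nabla_\mu\epsilon_1=\frac12\Gamma_\mu\Gamma^M\partial_MW\,\epsilon_1$. Taking norms and using \eqref{norms}, we find
\be\label{Fnorm}
\e^{2\phi}\,|\mathbf F\,\epsilon_{2\pm}|^2=16\,|\partial W|_{10}^2\,|\epsilon_{2\pm}|^2\ .
\ee
The trace of the non-negative matrix $\mathbf F^T\mathbf F$ over the sixteen-dimensional space of Majorana--Weyl spinors is $16|F|_{10}^2$. The spinors $\epsilon_{2+}$ and $\epsilon_{2-}$ are orthogonal, so \eqref{Fnorm} implies $\e^{2\phi}|F|_{10}^2\geq2|\partial W|_{10}^2$.

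Together with \eqref{einstein} this gives $\Box W\geq\frac12|\partial W|^2_{10}$, or equivalently $\Box\,\e^{-W/2}\leq0$. By \eqref{box},
\be\label{super}
\Delta h\leq c\,h\ ,\qquad h\equiv\e^{-A/2}=\left(y^2+|\nabla y|^2\right)^{-1/8}\ ,\qquad c=\frac{2D-3}4\ .
\ee
O-planes add terms of the wrong sign to \eqref{einstein}, which is how they evade the usual no-go theorems. Here they all lie at $y=0$. We can therefore integrate \eqref{super} against any non-negative function of $y$ that vanishes near $y=0$, without meeting them.

\subsection{The bound in the presence of O-planes}\label{sec:bound}

Let $M^\circ\subset M$ be the region where the fields are smooth and obey the source-free equations of motion. Besides $\kappa=0$ in \eqref{kappa}, we assume the following.
\begin{itemize}
\item[(i)] The $D$-dimensional Planck mass is finite, so that the measure can be normalized.
\item[(ii)] For some $u_0>0$ the set $\Omega=\{|y|\geq u_0\}\subset M^\circ$ is compact, and
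\be\label{small}
u_0^2\leq10^{-4}\av{\e^{4A}\,1_\Omega}\ ,
\ee
where $1_\Omega$ is the characteristic function of $\Omega$.
\end{itemize}

Assumption (ii) says that $y$ is small wherever supergravity is singular or unreliable. This is the behaviour near the standard sources. At a D$p$-brane with $p\leq7$ one has $|y|\leq\e^{2A}\to0$. At a D8-brane or an O8-plane, $y$ vanishes by \eqref{yJ} or by parity. For these sources $u_0$ can be taken arbitrarily small.

Around the other O-planes one must cut out a tube in which supergravity fails. Since $y$ is odd, it has a zero on each sphere linking the O-plane. By \eqref{eikonal}, $|y|$ on that sphere is at most its diameter, in units of $L$, times the largest value of $\e^{2A}$ on it. So \eqref{small} asks that the tubes, weighted by the warp factor, be smaller than about one percent of the AdS radius. The fields inside them are not used.

Define
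\be
u=|y|\quad\text{on }\Omega\ ,\qquad u=u_0\quad\text{elsewhere}\ .
\ee
This function is Lipschitz, even under the orientifold projection and constant near all sources. It is therefore admissible in \eqref{rayleigh} whenever the massless graviton is, however the singularities are resolved.

On $\Omega$ we have $\Delta u=-Du$. Multiply by a Lipschitz function $P(u)$ with $P(u_0)=0$ and integrate by parts. There is no boundary term, and
\be\label{parts}
\av{P'(u)\,|\nabla u|^2}=D\av{u\,P(u)}\ .
\ee
The choice $P=u-u_0$ gives $\av{|\nabla u|^2}\leq D\av{u^2}$. In terms of the relative variance $\delta^2=\av{u^2}/\av{u}^2-1$, the bound \eqref{rayleigh} becomes $m_1^2\leq D(1+\delta^{-2})$.

In appendix \ref{app:variance} we use \eqref{super} to prove that $\delta>1/300$. We conclude that
\be\label{bound}
m_1^2L^2<10^5\,D\ .
\ee
This is our second result. The constant is independent of the fluxes, the topology of $M$, the number and type of sources, and the amount of warping. We have not tried to optimize it.

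\section{Discussion}\label{sec:disc}

The $\AdS_7$ example of \cite{DDFV} is one case of a general rule. Smeared RR sources are incompatible with AdS supersymmetry in all dimensions $D\geq5$, and with extended AdS supersymmetry in $D=4$. For the vacua \eqref{list} the reason is local, since supersymmetry confines the sources to a hypersurface. For minimal supersymmetry in $D=5$ and $D=7$ our argument is global: the pure spinor equations cannot be solved at the maximum of a spinor bilinear.

The conjecture of \cite{DDFV} was that such failures occur only without scale separation. The bound \eqref{bound} proves this for the vacua \eqref{list}, under the assumptions of section \ref{sec:bound}. For supersymmetric $\AdS_7$ vacua the absence of scale separation is already known from the spin-two spectrum \cite{PT}. For $\N=2$ $\AdS_4$ vacua of type II, the bound derives from ten dimensions, with O-planes included, what \cite{CD} inferred from the weak gravity conjecture.

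Our results also answer the question raised in \cite{CFZ1,CFZ2}, within supergravity. The circle compactification of DGKT in \cite{CFZ1} has $F_2=0$ and $F_0H\neq0$. Hence $\J\neq0$ everywhere, and it cannot have ten-dimensional Killing spinors of both chiralities. The same holds for any other smeared model with a nonzero current. Localizing the sources does not help, because a family of $\N=(1,1)$ vacua obeying our assumptions satisfies \eqref{bound} and is not parametrically scale separated.

Some cases remain open. We say nothing about chiral extended supersymmetry in $\AdS_3$, such as $\N=(2,0)$. For $\AdS_5$ with eight supercharges we have excluded smearing, but we have no bound on the KK scale with general localized O-planes; see \cite{HK} for what is known. NS5-branes, S-duality twists and higher-derivative corrections on $\Omega$ are also outside our assumptions.

\appendix

\section{The lower bound on the variance}\label{app:variance}

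The relations we use, namely \eqref{eikonal}, \eqref{eigen}, \eqref{super} and \eqref{small}, are invariant under a common rescaling of $y$, $u_0$ and $\e^{2A}$. We can thus set $\av u=1$, so that $\delta^2=\av{(u-1)^2}$. We write $G=|\nabla u|^2$ and
\be
t=\tfrac1{25}\ ,\qquad u_1=1+t\ ,\qquad B=\{u_0<u<u_1\}\subset\Omega\ .
\ee
Recall that $3\leq D\leq6$ and $0<c<D/2$.

Suppose that $\delta\leq1/300$. Then $\av{\e^{4A}1_\Omega}\leq\av{u^2+G}\leq(D+1)(1+\delta^2)<8$, so \eqref{small} implies $u_0<t$. We will derive a contradiction.

\subsection*{An integral inequality}

Let $q=(u-u_0)(u_1-u)$ on $B$ and $q=0$ elsewhere. This function is non-negative and has compact support in $M^\circ$. By Kato's inequality, $\Delta q\geq1_B\,\Delta q$ as distributions: the kinks on $\partial B$ contribute with a positive sign. Using \eqref{super},
\be
\av{1_B\,h\,\Delta q}\leq\av{q\,\Delta h}\leq c\av{q\,h}\ .
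\ee
On $B$ we have $\Delta q=-2G+Du(2u-u_0-u_1)$. Therefore
\be\label{A1}
\av{1_B\,h\,R}\leq2\av{1_B\,h\,G}\ ,\qquad R\equiv Du\,(2u-u_0-u_1)-c\,(u-u_0)(u_1-u)\ .
\ee
On $B$ we also have $h=(u^2+G)^{-1/8}$ and $R\leq Du^2$. From $(1+x)^{1/8}\leq1+x/8$ it follows that
\be
0\leq u^{-1/4}-h\leq\frac{hG}{8u^2}\ ,\qquad\text{and so}\qquad u^{-1/4}R\leq hR+\frac D8\,hG\ .
\ee
Since $hG\leq G^{7/8}$, \eqref{A1} gives
\be\label{A2}
\av{1_B\,u^{-1/4}R}\leq\left(2+\frac D8\right)\av{G^{7/8}}\ .
\ee

\subsection*{The right-hand side}

Apply \eqref{parts} with $P'(u)=|u-1|^{-2/7}$. This is allowed by monotone convergence, after truncating $P'$; on the set $\{u=1\}$ we have $G=0$ almost everywhere. Since $P(u)\leq\frac75(1+|u-1|^{5/7})$, the Cauchy--Schwarz and Jensen inequalities give
\be
\av{|u-1|^{-2/7}\,G}\leq\frac{7D}5\left(1+\delta^{5/7}\sqrt{1+\delta^2}\right)<1.425\,D\ .
\ee
By H\"older's inequality,
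\be
\av{G^{7/8}}\leq\av{|u-1|^{-2/7}\,G}^{7/8}\av{(u-1)^2}^{1/8}\leq(1.425\,D)^{7/8}\,\delta^{1/4}\ .
\ee
For $3\leq D\leq6$ one has $(2+D/8)D^{-1/8}<2.2$. Moreover $1.425^{7/8}<1.364$ and $300^{-1/4}<0.241$. The right-hand side of \eqref{A2} is thus smaller than $0.73\,D$.

\subsection*{The left-hand side}

The set $\{|u-1|<t\}$ is contained in $B$. On it, $2u-u_0-u_1\geq1-4t$ and $c(u-u_0)(u_1-u)\leq Dut$. Hence
\be
u^{-1/4}R\geq D\,u^{3/4}(1-5t)\geq D\,(1-6t)=0.76\,D\ .
\ee
On the rest of $B$ we have $R\geq-(D+c)\,u_1u$, so $u^{-1/4}R\geq-\frac32Du_1^{7/4}>-2D$. Outside $B$ the integrand is zero. By Chebyshev's inequality the set $\{|u-1|\geq t\}$ has measure at most $\delta^2/t^2\leq1/144$. The left-hand side of \eqref{A2} is therefore at least
\be
D\left(0.76-\frac{2.76}{144}\right)>0.74\,D\ .
\ee
This contradicts the estimate of the right-hand side. Hence $\delta>1/300$.

\section{The $\AdS_6$ vacuum with an O8-plane}\label{app:example}

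As a check, consider the D4--D8/O8 solution of \cite{BO}. Up to constant factors,
\be
\e^{2A}=(\sin\theta)^{-1/3}\ ,\qquad\e^\phi=(\sin\theta)^{-5/6}\ ,\qquad\d s_M^2=\tfrac49\left(\d\theta^2+\cos^2\!\theta\,\d s^2_{S^3}\right)\ ,
\ee
with $0<\theta\leq\pi/2$ and the O8-plane at $\theta=0$. The measure is proportional to $(\sin\theta)^{1/3}\cos^3\!\theta\,\d\theta$, and
\be\label{BO}
\Delta(\sin\theta)^\nu=\frac{9\nu}4\left[\left(\nu-\tfrac23\right)\cot^2\theta-4\right](\sin\theta)^\nu\ .
\ee
The function $y=(\sin\theta)^{2/3}$ obeys $y^2+\frac94(\partial_\theta y)^2=(\sin\theta)^{-2/3}$ and $\Delta y=-6y$, in agreement with \eqref{eikonal} and \eqref{eigen}. It vanishes at the O8-plane, even though the warp factor diverges there.

For $h=(\sin\theta)^{1/12}$, equation \eqref{BO} gives $\Delta h<0$, in agreement with \eqref{super}. The total measure and $\av{\e^{4A}}$ are finite, so assumptions (i) and (ii) hold for small $u_0$.

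The mode $y$ is projected out. The even function $\sin^2\theta-\frac14$ survives and has $m^2L^2=24$, well within the bound \eqref{bound}.

\end{document}
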